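\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Moore Bound for Minors, Topological Minors and Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $c(H)$ be the supremum of the average degrees of graphs with no $H$-minor. Montgomery proved that an $n$-vertex graph with average degree at least $c(K_t)+\e$ has a $K_t$-minor on $O_{\e,t}(\log n)$ vertices. We show that average degree $c(H)+\e$ forces an $H$-minor on at most $C\log(2+\e n)/\log(1+\e)$ vertices, where $C$ depends only on $H$. This holds for all $\e>0$ and all $n$, and the joint dependence on $\e$ and $n$ cannot in general be improved.

We prove the same bound for topological minors and for immersions, above their respective extremal densities. In these two settings the case of fixed $\e$ already answers questions left open by Montgomery. The proofs use a stability version of the unique linkage theorem of Robertson and Seymour.
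\end{abstract}

\section{Introduction}
A graph $G$ contains an \emph{$H$-minor} if $H$ can be obtained from a subgraph of $G$ by contracting edges. Mader~\cite{Mad67} showed that
\[
c(H)=\sup\{d(G):G\text{ has no }H\text{-minor}\}
\]
is finite, where $d(G)$ denotes the average degree. By results of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}, $c(K_t)$ has order $t\sqrt{\log t}$.

Once the average degree passes $c(H)$, one may hope to find the minor in a small subgraph. For $H=K_3$, where $c(H)=2$, this is the problem of bounding the girth. The Moore bound of Alon, Hoory and Linial~\cite{AHL02}, together with the bound of Bollob\'as and Szemer\'edi~\cite{BS02} for very sparse graphs, shows that an $n$-vertex graph with average degree $2+\e$ has a cycle of length $O(\log(2+\e n)/\log(1+\e))$.

Fiorini, Joret, Theis and Wood~\cite{FJTW12} conjectured that average degree $c(K_t)+\e$ forces a $K_t$-minor on $O_{\e,t}(\log n)$ vertices. Shapira and Sudakov~\cite{SS15} came within a factor of $\log\log n$, and Montgomery~\cite{Mon15} proved the conjecture. For small $\e$, his argument gives $O_t(\e^{-1}\log n)$ plus a term which is independent of $n$ but at least $\e^{-8t}$. We show that the bound for cycles in fact holds for every minor, over the whole range of $\e$. Here and below, the constant implicit in $O_H$ depends on $H$ alone.

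\begin{theorem}\label{minors}
Let $H$ be a graph with at least two edges and let $\e>0$. Every $n$-vertex graph with average degree at least $c(H)+\e$ has an $H$-minor in a subgraph of order
\[
O_H\left(\frac{\log(2+\e n)}{\log(1+\e)}\right).
\]
\end{theorem}

For example, if $2\le k\le n$, then $c(H)n/2+k$ edges force an $H$-minor on $O_H((n/k)\log k)$ vertices, while average degree $d\ge 2c(H)$ forces one on $O_H(\log n/\log d)$ vertices. The bound is tight for $\e\ge1/2$ whenever $H$ contains a cycle, and for all $\e\ge1/n$ when $H=K_t$ with $3\le t\le 9$ (see Section~\ref{remarks}).

An \emph{immersion} of $H$ consists of distinct \emph{corner vertices}, one for each vertex of $H$, and edge-disjoint paths, one for each edge of $H$, joining the corresponding corners. It is \emph{strong} if no corner is interior to a path. If, moreover, the paths are internally disjoint, then it is an \emph{$H$-subdivision}, or \emph{topological minor}. Let
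\[
s(H)=\sup\{d(G):G\text{ has no }H\text{-subdivision}\}.
\]
This too is finite~\cite{Mad67}, and $s(K_t)$ has order $t^2$, as shown by Bollob\'as and Thomason~\cite{BT98} and by Koml\'os and Szemer\'edi~\cite{KS96}.

Kostochka and Pyber~\cite{KP88} proved that $4^{t^2}n^{1+\alpha}$ edges force a $K_t$-subdivision on $O_t(1/\alpha)$ vertices. For fixed $\alpha$ there are more precise results by Jiang~\cite{Jia11}, Janzer~\cite{Jan21} and Tomon~\cite{Tom24}. Near the extremal density, Montgomery~\cite{Mon15} found a $K_t$-subdivision on $O_{\e,t}(\log n)$ vertices when the average degree is at least $(1+\e)s(K_t)$ and $t\ge t_0(\e)$. He suggested that $s(K_t)+\e$ might suffice for every $t$, and noted that his methods do not reach immersions. The question for immersions also appears in the survey of Letzter~\cite[Section 4]{Let24}. We settle both problems, for every $H$ and with the bound of Theorem~\ref{minors}.

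\begin{theorem}\label{tops}
Let $H$ be a graph with at least two edges and let $\e>0$. Every $n$-vertex graph with average degree at least $s(H)+\e$ contains an $H$-subdivision of order
\[
O_H\left(\frac{\log(2+\e n)}{\log(1+\e)}\right).
\]
The same holds for immersions and for strong immersions, with $s(H)$ replaced by the corresponding supremum.
\end{theorem}

Both theorems follow from a statement which makes no mention of density. Fix one of the four notions of containment (minor, subdivision, immersion or strong immersion), and call a graph \emph{$H$-free} if it does not contain $H$ in that sense.

\begin{theorem}\label{cover}
For each graph $H$ with at least two edges there is a constant $C$ such that the following holds for all $\ell\ge C$. If $G$ has $n$ vertices and all its subgraphs with fewer than $\ell$ edges are $H$-free, then $G$ is a union of $H$-free subgraphs whose orders sum to at most $n(2+n/\ell)^{C/\ell}$.
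\end{theorem}

The proofs in~\cite{SS15,Mon15} pass to an expander and build a small minor or subdivision there, which requires the expander to be large and, for subdivisions, to have degree to spare. We instead start from any copy of $H$ and repeatedly shorten it by a constant factor.

To do so we reroute its paths. A \emph{linkage} is a subgraph whose components are paths, and two linkages are \emph{equivalent} if their paths join the same pairs of vertices. Robertson and Seymour~\cite{RS09} proved that a graph has bounded tree-width if it is spanned by a linkage with boundedly many paths which is equivalent to no other. From this we deduce the following stability version.

\begin{theorem}\label{linkage}
For every integer $k\ge1$ there are an integer $w$ and a real $0<\delta<1/2$ with the following property. Let $G$ be an $n$-vertex graph such that, for every set $X$ of at most $w$ vertices, $G-X$ has a component of order at least $(1-\delta)n$. Then every linkage in $G$ with at most $k$ paths is equivalent to a linkage with at most $(1-\delta)n$ vertices.
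\end{theorem}

In Section~\ref{expansion} we use expansion to cover any graph efficiently by subgraphs whose large subsets are joined by many short disjoint paths. In Section~\ref{ladders} we introduce ladders and prove Theorem~\ref{linkage}. These two independent parts are combined in Section~\ref{proofs} to prove Theorems~\ref{minors}, \ref{tops} and~\ref{cover}. Section~\ref{remarks} contains the lower bounds and some further comments.

\section{Notation and Expansion}\label{expansion}

\subsection{Basic notation}
Graphs are finite and simple, $|G|$ is the order of $G$, and logarithms are natural. A path may consist of one vertex, and \emph{disjoint} means vertex-disjoint. We write $B_G(S)$ for the set $S$ together with all its neighbours in $G$.

A \emph{cover} of $G$ is a family of subgraphs, called \emph{pieces}, whose union is $G$. Its \emph{cost} is the sum of their orders. If $S\ne\emptyset$ and $B_G(S)\subseteq T$, then $G[T]$ and $G-S$ cover $G$. To \emph{peel off} $G[T]$ is to set it aside and continue with $G-S$. If $|T|\le\theta|S|$ at each of a sequence of such steps, where $\theta\ge1$, then the pieces set aside and the graph that remains form a cover of cost at most $\theta|G|$.

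A \emph{weighting} of $G$ is a function $z:V(G)\to\{0,1,2,\dots\}$. For a vertex set or subgraph $X$, let $z(X)$ be the total weight of its vertices and let $\|X\|_z=|X|+z(X)$. Given a subgraph $F$ and a set $A\subseteq V(F)$, let $\rho(v)$ be the least value of $\|P-v\|_z$ over paths $P$ in $F$ from $A$ to $v$, or $\infty$ if there is no such path. The \emph{$z$-balls around $A$ in $F$} are the sets
\[
S_i=\{v:\rho(v)+1+z(v)\le i\}\quad\text{and}\quad T_i=\{v:\rho(v)\le i\},\qquad i=0,1,2,\dots.
\]
Both sequences are increasing, and
\begin{equation}\label{balls}
A\cup B_F(S_i)\subseteq T_i.
\end{equation}

The \emph{network} of a graph has, for each vertex $v$, an arc $v^-v^+$ of capacity $1$ and cost $1$, and, for each edge $uv$, arcs $u^+v^-$ and $v^+u^-$ of infinite capacity and cost $0$. We will use the integrality and duality theorems for minimum cost flows.

\subsection{Short disjoint paths}
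We begin with two standard tools. The first is a form of flow duality.

\begin{prop}\label{menger}
Let $w,D$ be positive integers and $A,A'\subseteq V(G)$. Suppose that there are no $w$ disjoint paths from $A$ to $A'$ each of order at most $D$. Then there is a weighting $y$ with $y(G)\le wD$ such that $\|P\|_y>D$ for every path $P$ from $A$ to $A'$.
\end{prop}
\begin{proof}
Add a node $o$ to the network of $G$, with arcs $ov^-$ of cost $0$ for $v\in A$ and arcs $v^+o$ of cost $-(D+1)$ for $v\in A'$, all of infinite capacity. Decompose an integral circulation of minimum cost into cycles. The cycles of negative cost give disjoint paths from $A$ to $A'$ of order at most $D$. So there are fewer than $w$ of them, and the minimum cost is at least $-wD$.

An integral optimal dual solution now gives a weighting $y$ with $y(G)\le wD$ such that no directed cycle has negative cost once $y(v)$ is added to the cost of each arc $v^-v^+$. Apply this to the cycle formed by $P$ and $o$.
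\end{proof}

The second is the region growing argument of Garg, Vazirani and Yannakakis~\cite{GVY96}, with weights on the vertices.

\begin{prop}\label{grow}
Let $r$ be a positive integer, let $\lambda>0$, and let $z$ be a weighting of a non-empty graph $F$ with $\|F\|_z\le(1+\lambda)^{2r}r$. Then there are vertex sets $S$ and $T\neq\emptyset$ with
\[
B_F(S)\subseteq T\quad\text{and}\quad |T|\le(1+\lambda)|S|+\lambda z(T),
\]
such that any two vertices of $T$ are joined by a path whose interior $X$ has $\|X\|_z\le6r$.
\end{prop}
\begin{proof}
Take the $z$-balls around one vertex, and let $V_i=\sum_{h=0}^{i-1}|T_h\setminus S_h|$. A vertex $v$ contributes $1+z(v)$ to $V_i$ if $v\in S_i$, at most $z(v)$ if $v\in T_i\setminus S_i$, and nothing otherwise. Thus $V_i\le|S_i|+z(T_i)\le\|F\|_z$.

If $|T_i\setminus S_i|>\lambda V_i$ for all $i<3r$, then $V_r\ge r$ and $V_{3r}>(1+\lambda)^{2r}r$, which is impossible. So $|T_i\setminus S_i|\le\lambda V_i$ for some $i<3r$, and we take $S=S_i$ and $T=T_i$. Any two vertices of $T$ are joined as required within the union of their paths to the centre.
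\end{proof}

\subsection{Covering by well-joined subgraphs}

\begin{defn}
A subgraph $F$ of $G$ is \emph{$(w,D)$-joined in $G$} if, whenever $A,A'\subseteq V(F)$ and $|A|,|A'|\ge D$, there are $w$ disjoint paths in $G$ from $A$ to $A'$, each of order at most $D$.
\end{defn}

This property is preserved if we increase $D$ or enlarge $G$. As in~\cite{SS15,Mon15}, we will obtain expansion by splitting off sets which fail to expand, and, as in~\cite{Mon15}, we only expand sets up to a moderate size. To connect two such sets, we first add weight to the graph until closeness can no longer be destroyed cheaply. The idea of increasing lengths in this way comes from length-constrained expander decompositions~\cite{HRG22,HLSW25}.

\begin{lemma}\label{key}
For each integer $w\ge1$ there is a constant $K\ge12$ such that the following holds for every integer $r\ge100$. Every $n$-vertex graph $G$ has a cover of cost at most $n\max\{1,n/r\}^{16/r}$ whose pieces are all $(w,Kr)$-joined in $G$.
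\end{lemma}
\begin{proof}
We use induction on $n$. If $n<Kr$, then the cover $\{G\}$ will do. Otherwise, set
\[
\kappa=n/r\ge K,\qquad q=1+\lambda=\kappa^{1/r},\qquad \zeta=r\kappa^{1/2},\qquad \sigma=r\kappa^{4/5}.
\]
We have $q\le\kappa^{1/100}$ and $\lambda r\ge\log\kappa$. Hence, if $K$ is large enough in terms of $w$,
\begin{equation}\label{params}
\lambda r\ge24w,\qquad n+\zeta\le q^{2r}r,\qquad q^2\zeta\le\frac\sigma2,\qquad 12wr\cdot\frac{n^2}{\zeta}<\frac{\sigma^2}4.
\end{equation}

For a weighting $z$, call an ordered pair of vertices (possibly equal) \emph{$z$-close} if they are joined in $G$ by a path whose interior $X$ has $\|X\|_z\le6r$. Let $p(z)$ be the number of $z$-close pairs, and choose $z$ to minimise $p(z)+z(G)n^2/\zeta$. Comparison with the zero weighting gives $z(G)\le\zeta$. Comparison with $z+y$ gives
\begin{equation}\label{stable}
p(z)-p(z+y)<\sigma^2/4\quad\text{for every weighting $y$ with }y(G)\le12wr.
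\end{equation}
Call a subgraph \emph{compact} if, after discarding at most $\sigma/2$ of its vertices, all pairs of the remaining vertices are $z$-close.

We first cover $G$ by compact pieces at cost at most $q^2n$. Let $G'$ be a non-empty subgraph of $G$. Apply Proposition~\ref{grow} repeatedly, deleting the set $T$ each time, to get pairs $(S^1,T^1),(S^2,T^2),\dots$ in which the sets $T^i$ partition $V(G')$. For each $j\ge0$, the unions $S=\bigcup_{i\le j}S^i$ and $T=\bigcup_{i\le j}T^i$ satisfy
\[
B_{G'}(S)\subseteq T\quad\text{and}\quad |T|\le q|S|+\lambda\zeta\le q^2\max\{|S|,\zeta\}.
\]
If $|S|<\zeta$ for every $j$, then $|G'|\le\sigma/2$, so $G'$ is compact. Otherwise take the first $j$ with $|S|\ge\zeta$. Then $|T|\le q^2|S|$ and $|T\setminus T^j|\le q^2\zeta\le\sigma/2$, so $G'[T]$ is compact and can be peeled off. Starting from $G'=G$ and repeating gives the cover.

Next, take each piece $F$ of this cover in turn. While $F$ has a set $S$ with $1\le|S|\le\sigma$ and $|B_F(S)|\le q|S|$, peel off $F[B_F(S)]$, and call this a \emph{small} piece. We obtain a cover of $G$ with cost at most $q^3n$. Each piece $F$ which is not small is compact and satisfies
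\begin{equation}\label{expands}
|B_F(S)|>q|S|\quad\text{whenever }S\subseteq V(F)\text{ and }1\le|S|\le\sigma.
\end{equation}

We claim that every such $F$ is $(w,Kr)$-joined in $G$. This will finish the proof. Indeed, the small pieces have order at most $q\sigma\le r\kappa^{0.81}<n$, so covering them by induction multiplies the cost by at most $\kappa^{0.81\cdot16/r}\le q^{13}$. The total cost is then at most $q^{16}n$, as required.

Suppose that the claim fails for sets $A,A'\subseteq V(F)$ of size at least $Kr$. By Proposition~\ref{menger}, there is a weighting $y$ with $y(G)\le12wr$ such that $\|P\|_y>12r$ for every path $P$ in $G$ from $A$ to $A'$. Let $S_i,T_i$ be the $y$-balls around $A$ in $F$, and call $i$ \emph{good} if $|T_i\setminus S_{i+1}|\le12w$. A vertex $v$ lies in at most $y(v)$ of the sets $T_i\setminus S_{i+1}$, so at least $2r+1$ of the indices $0,\dots,3r-1$ are good.

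By~\eqref{balls}, the first good index $i$ has $|S_{i+1}|\ge|A|-12w\ge r$, as $K$ is large. If $|S_{3r}|\le\sigma$, then by~\eqref{balls}, \eqref{params} and~\eqref{expands} every later good $i<3r$ has
\[
|S_{i+1}|\ge(1+\lambda)|S_i|-12w\ge(1+\lambda/2)|S_i|\ge q^{1/2}|S_i|,
\]
which gives $|S_{3r}|\ge q^rr=n>\sigma$. Therefore $|S_{3r}|>\sigma$, and the same holds for the corresponding ball $S'_{3r}$ around $A'$.

As $F$ is compact, $S_{3r}\times S'_{3r}$ contains at least $\sigma^2/4$ pairs which are $z$-close. Every $(z+y)$-close pair is $z$-close, so by~\eqref{stable} one of these pairs is $(z+y)$-close. This gives a path $P$ from $A$ to $A'$ with $\|P\|_y\le3r+6r+3r$, a contradiction.
\end{proof}

\section{Ladders and Linkages}\label{ladders}
In this section we prove Theorem~\ref{linkage}, using the following result.

\begin{theorem}[Robertson and Seymour~\cite{RS09}]\label{vital}
For every $k$ there is an integer $\tau(k)$ such that, if a graph has a spanning linkage with at most $k$ paths which is equivalent to no other linkage, then its tree-width is at most $\tau(k)$.
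\end{theorem}

Fix $k$. The values of $w$ and $\delta$ will be chosen at the end of the section. Suppose that an $n$-vertex graph $G$ and a linkage in $G$ form a counterexample to Theorem~\ref{linkage}, and call any equivalent linkage a \emph{solution}. Thus
\begin{equation}\label{long}
\text{every solution misses fewer than $\delta n$ vertices of $G$.}
\end{equation}

We will study stretches in which several parts of a solution run side by side. Theorem~\ref{vital} limits how many parts can do so for long (Lemma~\ref{wide}), whereas the connectivity of $G$ always lets us add one more (Lemma~\ref{extend}). Rerouting along long linear structures is familiar in graph minor theory; see, for example,~\cite{FKMPW14}, where paths are moved like tokens much as in Lemma~\ref{free}.

\begin{defn}
A \emph{ladder} of width $j$ and length $m$ for a solution $L$ consists of disjoint paths $R_1,\dots,R_j$, each with a direction, called \emph{rails}, and disjoint connected vertex sets $C_1,\dots,C_m$, called \emph{columns}, such that
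\begin{itemize}
\item each rail is the concatenation of $m$ non-empty subpaths lying in $C_1,\dots,C_m$, in this order,
\item each rail is either a subpath of $L$ or disjoint from $L$,
\item every vertex of $L$ in a column lies on a rail, and
\item $|R_1\cap C_i|\ge3\delta n$ for each $i$.
\end{itemize}
A rail disjoint from $L$ is called \emph{free}.
\end{defn}

Restricting a ladder to consecutive columns gives another ladder. Each column $C_i$ can be partitioned into $j$ connected sets, called \emph{cells}, so that cell $a$ contains $R_a\cap C_i$.

\subsection{Bounding the width}
Let $f(j)=2j^{j+1}$.

\begin{lemma}\label{free}
A ladder of width $j$ and length at least $f(j)$ has no free rail.
\end{lemma}
\begin{proof}
Suppose that some rail is free. In each column, take a shortest sequence of cells $a_0,\dots,a_r=1$ in which consecutive cells are adjacent and $R_{a_0}$ is free. Then $r<j$, and $R_{a_1},\dots,R_{a_r}$ are not free. There are at most $j^j$ possible sequences, so one sequence occurs in at least $2j$ columns. Label $2r+1$ of these, in order, as $E_1,\dots,E_r,E,E'_r,\dots,E'_1$.

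For each $1\le h\le r$, replace $R_{a_h}$ by the following path with the same ends. Follow $R_{a_h}$ to $E_h$, and cross to $R_{a_{h-1}}$ inside the cells $a_h$ and $a_{h-1}$ of that column. Follow $R_{a_{h-1}}$ to $E'_h$, cross back in the same way, and continue along $R_{a_h}$. The new paths are disjoint from each other and from the rest of the solution. The resulting solution misses $R_1\cap E$, contrary to~\eqref{long}.
\end{proof}

\begin{lemma}\label{wide}
Let $J=\tau(k)+2$. No solution has a ladder of width $J$ and length $(J+1)f(J)+J$.
\end{lemma}
\begin{proof}
Suppose that $L$ has such a ladder. By Lemma~\ref{free}, no rail is free. Divide the columns into $J+1$ groups of $f(J)$ consecutive columns, separated by single columns $E_1,\dots,E_J$. Call the part of a rail within one group a \emph{strand}.

Form a graph $\Gamma$ from $L\cup G[E_1]\cup\dots\cup G[E_J]$ by contracting each cell of each $E_i$. These cells contain no end of a path of $L$, and $L$ becomes a spanning linkage $\bar L$ of $\Gamma$. In $\Gamma$, consider the unions of one rail and one contracted column $E_i$. They are connected and intersect pairwise, so in any tree-decomposition some bag meets them all. Such a bag meets every rail or every $E_i$, so $\Gamma$ has tree-width at least $J-1>\tau(k)$. By Theorem~\ref{vital}, $\Gamma$ has a linkage $L'\ne\bar L$ equivalent to $\bar L$.

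If a vertex $v$ of $\Gamma$ is not a contracted cell, then all the edges at $v$ belong to $\bar L$. If also $v\in L'$, then they all belong to $L'$, since $v$ has the same degree in both linkages. Hence $L'$ either avoids a given strand, or contains it along with all its incident edges. If $L'$ contained every strand, it would use both edges of $\bar L$ at each contracted cell, giving $L'\subseteq\bar L$ and so $L'=\bar L$.

Thus $L'$ avoids some strand. Expanding the cells turns $L'$ into a solution in $G$, for which the group containing this strand is a ladder with a free rail. This contradicts Lemma~\ref{free}.
\end{proof}

\subsection{Bypasses}
Given a ladder for $L$, let $O$ be the set of vertices lying neither in $L$ nor in a column.

\begin{defn}
In a ladder of width $j$, a \emph{bypass} is a set $U$, consisting of some consecutive columns and some vertices of $O$, with the following property. For some $i$, the graph $G[U]$ contains $j+1$ disjoint paths from $\bigcup_{h<i-j}C_h$ to $\bigcup_{h>i+j}C_h$.
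\end{defn}

One bypass allows us to shorten the rails, at the price of permuting their ends. With many bypasses, the permutations can be made to cancel.

\begin{lemma}\label{bypass}
A ladder of width $j$ with no free rail does not have $j!$ disjoint bypasses.
\end{lemma}
\begin{proof}
Let $L$ be the solution and let $U$ be a bypass. We claim that $G[U]$ contains $j$ disjoint paths, with fewer than $|U\cap L|-\delta n$ vertices in total, which join the first vertices of the rails in $U$ to their last vertices in $U$ according to some permutation of $\{1,\dots,j\}$.

Given this, suppose there are $j!$ disjoint bypasses, and let $\pi_1,\dots,\pi_{j!}$ be their permutations in order along the ladder. Two of the products $\pi_t\cdots\pi_1$, $0\le t\le j!$, are equal. So $\pi_u\cdots\pi_{t+1}$ is the identity for some $t<u$. Rerouting in the bypasses $t+1,\dots,u$ gives a solution with fewer than $|L|-\delta n$ vertices, contrary to~\eqref{long}.

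To prove the claim, restrict the rails and columns to $U$. The rails define a flow of cost $|U\cap L|$ in the network of $G[U]$, with a unit supply at $v^-$ for each first vertex $v$ and a unit demand at $v^+$ for each last vertex $v$. The residual network contains all the original arcs, except the arcs $v^-v^+$ with $v$ on a rail. It also contains the reverse of each arc used by the flow, with the cost negated. Let $i$ be as in the definition of a bypass, and let $x$ and $y$ be the first and last vertices of $R_1\cap C_i$.

Suppose first that there is a residual path from $x^-$ to $y^+$. Its cost is at most $|U\setminus L|<\delta n$. Returning to $x^-$ backwards along $R_1$ costs at most $-3\delta n$. We get a closed walk of cost less than $-2\delta n$ which uses each residual arc at most twice. Pushing half a unit around this walk gives a feasible flow of cost less than $|U\cap L|-\delta n$. There is an integral flow of no greater cost with the same supplies and demands, and it contains the required paths.

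Suppose then that there is no such path. Let $S$ be the set of $v\in U$ for which $v^+$ is reachable from $x^-$ in the residual network, and let $Y$ be the set of $v\in U\setminus S$ for which $v^-$ is reachable. Then $x\in S\cup Y$, $y\notin S$, and
\begin{itemize}
\item $B_{G[U]}(S)\subseteq S\cup Y$,
\item every vertex of $Y$ lies on a rail, and
\item if a vertex of a rail is in $S\cup Y$, then all earlier vertices of that rail are in $S$.
\end{itemize}
It follows that $|Y|\le j$, that $Y$ meets $C_i$, and that a column which misses $Y$ is either contained in $S$ or disjoint from $S$.

One of $C_{i-j},\dots,C_{i-1}$ misses $Y$. It contains a vertex of $R_1$ preceding $x$, so it lies in $S$. All rail vertices in earlier columns then lie in $S$, so these columns miss $Y$ and lie in $S$ as well. Similarly, one of $C_{i+1},\dots,C_{i+j}$ misses $Y$, and it misses $S$ because it contains a vertex of $R_1$ following $y$. All rail vertices in later columns then lie outside $S\cup Y$, and hence so do these columns. Each of the $j+1$ disjoint paths of the bypass therefore meets $Y$, a contradiction.
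\end{proof}

\subsection{Adding a rail}

\begin{lemma}\label{extend}
For all $j,m\ge1$ there are integers $m'$ and $w'$, depending only on $j$, $m$ and $k$, such that the following holds when $w\ge w'$. If a solution $L$ has a ladder of width $j$ and length $m'$, then it has a ladder of width $j+1$ and length $m$.
\end{lemma}
\begin{proof}
Set
\[
p=m^2,\qquad g=(k+j)p+2j^2p^2,\qquad b=2g\cdot j!,
\]
and take $m'=f(j)+(4j+3)b$ and $w'=(2j+1)b$. By Lemma~\ref{free}, the given ladder has no free rail. Keep only its first $(4j+3)b$ columns. Shrink each column to its $j$ subpaths of rails, together with the interiors of at most $j-1$ paths which connect them and internally avoid the rails. Each column is now the vertex set of a union of at most $2j$ paths, each of which is a subpath of $L$ or disjoint from $L$. We define $O$ with respect to this new ladder.

Group the columns into \emph{blocks} $D_1,\dots,D_b$, each the union of $4j+3$ consecutive columns, and let $A_t$ be the middle column of $D_t$. Let $D_{b+1}$ be the set of vertices of $L$ outside the blocks. It is the vertex set of at most $k+j$ subpaths of $L$, and it has at least $3\delta n$ vertices because it contains the discarded part of $R_1$. The sets $D_1,\dots,D_{b+1},O$ partition $V(G)$.

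There is a family of disjoint paths containing $2j+1$ paths from $A_t$ to $D_{b+1}$ for each $t\le b$. To see this, add for each $t$ a set of $2j+1$ new vertices adjacent to all of $A_t$, and apply Menger's theorem between the new vertices and $D_{b+1}$. A set $X$ of fewer than $w'$ vertices misses some new vertex, and the largest component of $G-X$ meets $D_{b+1}$ and every $A_t$. So $X$ is not a separator.

Stop each path from $A_t$ at its first vertex outside $D_t\cup O$. At least $j+1$ of these paths end in sets $D_u$ with $u$ on the same side of $t$; keep only those. Let $t^*$ be the furthest such index $u$ from $t$, let $Q_t$ be a kept path ending in $D_{t^*}$, and let $I_t$ be the interval of integers with ends $t$ and $t^*$.

If $t^*\ne b+1$, then the blocks indexed by $I_t$ and the kept paths from $A_t$ form a bypass, because $D_t$ has $2j+1$ columns on each side of $A_t$. Disjoint intervals give disjoint bypasses. By Lemma~\ref{bypass}, no $j!+1$ of the intervals $I_t$ are pairwise disjoint, and so some $j!$ integers meet them all. One of these integers, $u$ say, lies in $I_t$ for at least $2g$ values of $t$. Choose $g$ of these values lying strictly on the same side of $u$, and let $\Lambda$ be the ladder formed by all the blocks strictly on that side of $u$. For each chosen $t$, the path $Q_t$ lies in $D_t\cup O$ apart from its last vertex, which lies in $D_{b+1}$ or in a column outside $\Lambda$.

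We now find a new rail $R$ on which $p$ of these paths end. By the choice of $g$, one of the following holds.
\begin{enumerate}
\item At least $(k+j)p$ of the paths end in $D_{b+1}$. Then $p$ of them end on one of the subpaths making up $D_{b+1}$, which we take as $R$.
\item At least $2jp$ of the paths end in the same column. Then $p$ of them end on one of the paths making up that column, which we take as $R$.
\item Some $jp$ of the paths end in distinct columns. Extend each of these, if necessary, within the column where it ends until it first meets a rail there. Then $p$ of them end on the same rail, and we take as $R$ the part of that rail outside $\Lambda$.
\end{enumerate}
In each case $R$ is a path disjoint from $\Lambda$, and is either a subpath of $L$ or disjoint from $L$. The $p$ paths $Q_t$ are disjoint. Each meets $R$ only at its last vertex, and otherwise meets $\Lambda\cup L$ only within $D_t$.

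By the Erd\H{o}s--Szekeres theorem, we can direct $R$ and select $t_1<\dots<t_m$ so that the ends of $Q_{t_1},\dots,Q_{t_m}$ occur in this order along $R$. Divide $\Lambda$ into $m$ groups of consecutive blocks, with $D_{t_i}$ in the $i$th group. Divide $R$ into $m$ consecutive subpaths, with the end of $Q_{t_i}$ in the $i$th subpath. Let the $i$th new column consist of the $i$th group, the path $Q_{t_i}$ and the $i$th subpath. These columns, with the rails of $\Lambda$ and $R_{j+1}=R$, form the required ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linkage}]
Let $J=\tau(k)+2$ and $m_J=(J+1)f(J)+J$. For $j=J-1,\dots,1$ in turn, let $m_j$ and $w_j$ be the integers $m'$ and $w'$ given by Lemma~\ref{extend} for $j$ and $m=m_{j+1}$. Set
\[
\delta=\frac1{12km_1}\quad\text{and}\quad w=\max\{2km_1,w_1,\dots,w_{J-1}\},
\]
and consider a counterexample as above. The hypothesis on $G$ implies that $n>w$. By~\eqref{long}, a solution has a path of order at least $n/(2k)$. Divide this path into $m_1$ subpaths, each of order at least $\lfloor n/(2km_1)\rfloor\ge3\delta n$, to obtain a ladder of width $1$ and length $m_1$. Repeated use of Lemma~\ref{extend} gives a ladder of width $J$ and length $m_J$, contradicting Lemma~\ref{wide}.
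\end{proof}

\section{Proofs of Theorems~\ref{minors}, \ref{tops} and~\ref{cover}}\label{proofs}
Fix $H$ and one of the four notions of containment. Let $\mu(G)$ be the least number of edges in a subgraph of $G$ which is not $H$-free, with $\mu(G)=\infty$ if $G$ is $H$-free. We first show that a copy of $H$ in a well-joined subgraph can be shortened.

\begin{lemma}\label{shorten}
There are $w$, $N_0$ and $0<\gamma<1$, depending only on $H$, such that the following holds. If $N_0\le\mu(F)<\infty$ and $F$ is $(w,\gamma\mu(F))$-joined in $G$, then $\mu(G)\le(1-\gamma)\mu(F)$.
\end{lemma}
\begin{proof}
Let $N=\mu(F)$, and let $M\subseteq F$ be a minimal subgraph with $N$ edges which is not $H$-free. For subdivisions and immersions, $M$ consists of a set $Z$ of corners and $e(H)$ edge-disjoint paths between them.

For minors, $M$ consists of $|H|$ disjoint trees and $e(H)$ further edges, with every leaf of a tree incident to one of those edges. Let $Z$ consist of the ends of those edges and all vertices whose degree in $M$ is not $2$. Then $|Z|\le|H|+4e(H)$, and $M$ is a subdivision, with corner set $Z$, of a graph which has an $H$-minor. Any other subdivision of this graph also has an $H$-minor, so we treat $M$ as a subdivision.

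In all cases, $|Z|$ and the number of paths of $M$ are at most some $h=h(H)$. Let $w_0$ and $\delta$ be given by Theorem~\ref{linkage} with $k=h^2$, and set
\[
w=2w_0+h+1,\qquad \eta=\frac{\delta}{8hw},\qquad \gamma=\frac{\eta^3}{w}.
\]
We take $N_0$ to be large in terms of these constants.

From each path of $M$, take as many edge-disjoint subpaths as possible with exactly $a=\lceil\eta N\rceil\le2\eta N$ edges, and call these \emph{segments}. There are at most $1/\eta$ segments, they contain all but at most $ha$ edges of $M$, and each vertex lies in at most $2h$ of them. Between each pair of segments, add $w$ disjoint paths from $G$, each of order at most $\gamma N$. The resulting graph $M'$ has at most $\eta^{-2}w\gamma N=\eta N$ new vertices, and at most $\eta N$ new edges.

Let $G^*$ be $M'-Z$ in the case of subdivisions, and the line graph of $M'-Z$ in the case of immersions. Then $|G^*|\le(1+\eta)N$, so
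\begin{equation}\label{size}
(1-\delta)|G^*|\le(1-3\delta/4)N.
\end{equation}
We check that Theorem~\ref{linkage} applies to $G^*$. Let $X^*$ be a set of at most $w_0$ of its vertices. Let $X$ consist of $Z$ together with $X^*$ or, for immersions, the ends of the edges in $X^*$. As $|X|<w$, the segments avoiding $X$ all lie in one component of $M'-X$. The number of edges in these segments is at least
\[
N-(2hw+h)a\ge(1-6hw\eta)N=(1-3\delta/4)N.
\]
For subdivisions they form a forest, and so have at least this many vertices. In either case, by~\eqref{size}, $G^*-X^*$ has a component of order at least $(1-\delta)|G^*|$.

Deleting $Z$ from each path of $M$ leaves at most $h^2$ subpaths in total. For subdivisions these form a linkage in $G^*$. For immersions, the edge sets of those with at least one edge form a linkage in $G^*$. By Theorem~\ref{linkage} and~\eqref{size}, there is an equivalent linkage with at most $(1-3\delta/4)N$ vertices.

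For subdivisions, we substitute the new paths for the old. For immersions, each new path in $G^*$ gives a connected subgraph of $M'-Z$ containing the first and last edges of the old subpath, and hence a path with the same ends as that subpath. These paths are edge-disjoint and avoid $Z$. Substituting them, and shortening the resulting trails to paths, gives an immersion, which is strong if the original one was. At most $2h^2$ edges of $M$ meet $Z$, so in every case
\[
\mu(G)\le(1-3\delta/4)N+2h^2\le(1-\gamma)N.\qedhere
\]
\end{proof}

The shorter copy of $H$ need not lie in $F$, so Lemma~\ref{shorten} cannot simply be repeated in the same piece. We therefore apply Lemma~\ref{key} at a geometric sequence of scales, for which the costs converge.

\begin{proof}[Proof of Theorem~\ref{cover}]
Take $w$, $N_0$ and $\gamma$ from Lemma~\ref{shorten}, and $K$ from Lemma~\ref{key}. Let $\beta=\gamma/(2K)$ and, for $i\ge0$, let
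\[
\ell_i=(1-\gamma)^{-i}\ell\quad\text{and}\quad r_i=\lfloor\gamma\ell_i/K\rfloor.
\]
If $C$ is large enough, then $\ell\ge N_0$ and $r_i\ge\max\{100,\beta\ell_i\}$.

We construct covers $\mathcal C_i$ of $G$ in which every piece $F$ has $\mu(F)\ge\ell_i$, beginning with $\mathcal C_0=\{G\}$. To form $\mathcal C_{i+1}$, replace each $G'\in\mathcal C_i$ by the cover from Lemma~\ref{key} with $r=r_i$. Let $F$ be one of the new pieces, with $\mu(F)<\infty$. As $\mu(F)\ge\mu(G')\ge\ell_i$, we have $Kr_i\le\gamma\mu(F)$, so $F$ is $(w,\gamma\mu(F))$-joined in $G'$. Lemma~\ref{shorten} gives $\ell_i\le\mu(G')\le(1-\gamma)\mu(F)$, and hence $\mu(F)\ge\ell_{i+1}$.

Once $\ell_i>e(G)$, every piece of $\mathcal C_i$ is $H$-free. Since $\sum_i1/r_i\le1/(\beta\gamma\ell)$, the cost of this cover is at most
\[
n\max\left\{1,\frac n{\beta\ell}\right\}^{16/(\beta\gamma\ell)}\le n\left(2+\frac n\ell\right)^{C/\ell},
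\]
provided that $C\ge16(1+\log_2(1/\beta))/(\beta\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{minors} and~\ref{tops}]
Let $d_0$ be the supremum of the average degrees of $H$-free graphs. It is finite, being at most $s(H)$, and $d_0\ge1$ because $K_2$ is $H$-free. Let $G$ have $n$ vertices and average degree at least $d_0+\e$, so that $\ell=\mu(G)$ is finite. Some subgraph of order at most $2\ell+|H|$ is not $H$-free. As $\log(2+\e n)/\log(1+\e)\ge1$, it suffices to bound $\ell$, and we may assume that $\ell\ge C$, with $C$ from Theorem~\ref{cover}. As $1/\e\le1/\log(1+\e)$, we may also assume that $\ell\ge1/\e$.

Counting edges in the cover from Theorem~\ref{cover} gives
\[
(d_0+\e)n\le2e(G)\le d_0n(2+n/\ell)^{C/\ell}\le d_0n(2+\e n)^{C/\ell}.
\]
Since $(1+\e/d_0)^{d_0}\ge1+\e$, we conclude that
\[
\ell\le\frac{C\log(2+\e n)}{\log(1+\e/d_0)}\le Cd_0\,\frac{\log(2+\e n)}{\log(1+\e)}.\qedhere
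\]
\end{proof}

\section{Final remarks}\label{remarks}
We first justify the claims of tightness, taking $n$ to be large. The deletion method of Erd\H{o}s~\cite{Erd59} gives, for $4\le d\le n-1$, an $n$-vertex graph with average degree at least $d$ and girth $\Omega(\log n/\log d)$. If $H$ has a cycle, then forests are $H$-free in all four senses. So for such $H$, Theorems~\ref{minors} and~\ref{tops} are tight up to the constant for every $\e\ge1/2$ for which the required average degree is at most $n-1$.

Now let $1/n\le\e\le1/2$ and $t\ge3$, and put $k=\lceil\e n\rceil+t^2$ and $n'=n-t+3$. Take a graph with $k$ vertices, $2k$ edges and girth $\Omega(\log k)$, and subdivide its edges as evenly as possible to reach $n'$ vertices. The result has $n'+k$ edges and girth $\Omega((n/k)\log k)$. Add $t-3$ vertices adjacent to all the others. We obtain an $n$-vertex graph with at least $(t-2)n'+k$ edges, and hence average degree at least $2(t-2)+\e$. In any $K_t$-minor, three of the contracted sets avoid the added vertices, and their union contains a cycle. The minor therefore uses $\Omega_t(\e^{-1}\log(2+\e n))$ vertices.

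It is known that $c(K_t)=2(t-2)$ for $3\le t\le9$~\cite{Mad68,Jor94,ST06} and that $s(K_t)=2(t-2)$ for $3\le t\le5$ (see~\cite{Mad98}). In these cases our bounds are tight for all $\e\ge1/n$. We have not shown that the factor $1/\e$ is needed for every $t$; this seems to depend on the structure of the extremal graphs.

Theorem~\ref{cover} also gives a removal lemma. If $H$ is connected, then deleting every vertex which lies in two or more pieces of the cover leaves an $H$-free graph, since each remaining component lies within one piece. Hence an $n$-vertex graph with $\mu(G)\ge\ell$ can be made $H$-free by deleting $O_H((n/\ell)\log(2+n/\ell))$ vertices.

Finally, our constants come from Theorem~\ref{vital} and repeated use of Lemma~\ref{extend}, and they grow very quickly with $H$. In contrast, for fixed $\e$ the coefficient of $\log n$ in~\cite{Mon15} is polynomial in $t$. We do not know whether Theorems~\ref{minors} and~\ref{tops} hold with a constant polynomial in $|H|$.

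\end{document}
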